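# The Liouville Regime of Hyperion Outlasts the Ehrenfest Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wiebe and Ballentine [Phys. Rev. A 72, 022109 (2005)] concluded from numerical work that the chaotic tumbling of Hyperion stays classical without help from the environment. Existing theorems stop at the Ehrenfest time, or require a diffusion parameter $D\gg\hbar^{4/3}$, or assume special dynamics. We study quantum-classical (QC) differences, averaged in absolute value over time, for a rotor driven by an arbitrary smooth periodic torque. Nothing is assumed about the classical motion, and $D$ may be zero. The mean QC differences vanish as $\hbar\to0$ up to any multiple of the Ehrenfest time. More precisely, they vanish up to a time $T$ if and only if the quantized eigenfunctions of the classical evolution are conserved up to $T$. If those eigenfunctions are generated by regions of finite perimeter, any $T=o(\hbar^{-1/2})$ is allowed. For the pure states used by Wiebe and Ballentine, with the differences also averaged over the preparation, the results cover the mean angular momentum and its distribution at any fixed resolution. For mixed states of the satellite, the distribution converges in the 1-norm with neither smoothing nor decoherence. We conclude that exponential instability alone cannot end the Liouville regime.

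## I. INTRODUCTION

A macroscopic body obeys quantum mechanics, yet classical mechanics describes its motion very well. Over a fixed time this is explained by letting $\hbar$ tend to zero. Over long times the explanation is incomplete, because chaotic motion magnifies small differences exponentially. A wave packet then reaches the size of the system at the *Ehrenfest time*, which is proportional to $\ln(1/\hbar)$. Zurek [1] estimated this time to be about 20 years for Hyperion, and argued that decoherence must be what keeps the satellite classical.

Wiebe and Ballentine [2] replied that quantum probabilities should be compared with a classical ensemble, and not with one trajectory [3]. The range of times over which these agree is the *Liouville regime*. In their simulations of Hyperion's rotation, the QC differences in the mean angular momentum saturated at a level of order $\hbar^{2/3}$. The angular momentum distributions agreed after either smoothing or weak decoherence. They inferred that the Liouville regime has no effective break time. This inference is an extrapolation over some fifty orders of magnitude in $\hbar$, and its interpretation has been disputed [4].

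For closed systems, the general rigorous results end at a fixed multiple of $\ln(1/\hbar)$ [5]. Those that describe the long-time evolution of extended pure states assume uniform hyperbolicity [6–8], sometimes together with a random perturbation [7]. Hyperion has a mixed phase space, so they do not apply to it.

For open systems, Hernández, Ranard and Riedel [9] bounded the QC differences by $Ct(\hbar^2D^{-3/2}+\hbar^{1/2})$, and related bounds were obtained in [10]. The same authors showed that the threshold $D\sim\hbar^{4/3}$ cannot be lowered for all states at all times [11]. They note there that the case for correspondence in closed systems beyond the Ehrenfest time rests on numerical evidence.

In this paper we prove such a correspondence for every smoothly driven rotor. The price is that a vanishing fraction of times, and for pure states of preparations, is excluded. The observable is split according to the spectrum of the classical evolution.

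For the continuous spectrum we use an orthogonality argument. Its antecedents are Zelditch's work on quantum mixing [12], the time averages of Anantharaman and Rivière [8], and Vikram's observation that short-time autocorrelations control long-time thermalization [13]. Those works concern relaxation to equilibrium. A mixed phase space also has a large point spectrum, and the new step is to show that quantum errors accumulate only additively on it. To reach pure states we use velocity averaging [14], which Golse and Möller [15] established for the Wigner functions of mixed states. We apply it to the observable instead of the state.

## II. MODEL

### A. Classical Equation of Motion

We use the dimensionless variables of [2]: the orientation $\phi$, the angular momentum $J$, and the time $\tau$ in orbital periods. The Hamiltonian is

$$H=\tfrac12J^2+V(\phi,\tau),\qquad V=\sum_jV_j(\tau)e^{ij\phi},\tag{1}$$

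where $V$ is real, smooth, and of period 1 in $\tau$. For the satellite,

$$V=-A(\tau)\cos2[\phi-\theta(\tau)],\qquad A=3\pi^2\alpha/r(\tau)^3.\tag{2}$$

Here $\alpha>0$ is the anisotropy, and $r,\theta$ are polar coordinates on an orbit of eccentricity $e$ and unit semi-major axis. We do not assume Eq. (2) unless we say so.

Let $\Phi_{\sigma,\tau}$ be the flow from time $\sigma$ to time $\tau$. It preserves the measure $dz=d\phi\,dJ/2\pi$, which is used in all norms of functions. The first two derivatives of the vector field are bounded, so those of the flow are at most $Ce^{\Lambda|\tau-\sigma|}$ for some $\Lambda\ge1$. Put

$$F=\Phi_{0,1},\qquad Ua=a\circ F.$$

The operator $U$ is unitary on $L^2$. A solution $\chi\in L^2$ of $U\chi=\lambda\chi$ will be called a *classical eigenfunction*. The indicator of a bounded invariant region is an example.

We shall use one result of KAM theory [16]. The map $F$ has invariant circles, which are Lipschitz graphs over $\phi$, at arbitrarily large positive and negative $J$. Hence a bounded ensemble remains bounded for all time.

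### B. Quantum Mechanics

Let $\beta$ be the dimensionless $\hbar$, so that $\hat J|m\rangle=\beta m|m\rangle$. The environment is a random potential proportional to $\cos\phi$, as in [2], taken to be white noise. The generator for observables is then

$$\mathcal L_\tau B=\frac i\beta[H,B]-\frac D{\beta^2}\big[\cos\hat\phi,[\cos\hat\phi,B]\big].\tag{3}$$

Throughout, $\beta$ tends to zero along an arbitrary sequence. The parameter $D\ge0$ tends to zero at an arbitrary rate, and $D=0$ is allowed. We put

$$\delta=(\beta+D)^{1/2}$$

and assume $\delta\le1$. Constants $C$ do not depend on $\beta$, $D$ or the time.

The propagator $\mathcal U(\sigma,\tau)$ carries an observable at time $\tau$ back to time $\sigma\le\tau$, and $\mathcal U=\mathcal U(0,1)$. For operators we use the operator norm $\|B\|_\infty$ and

$$\|B\|_1=\beta\operatorname{tr}|B|,\qquad\langle B',B\rangle=\beta\operatorname{tr}B'^\dagger B,\qquad\|B\|_2^2=\langle B,B\rangle\le\|B\|_1\|B\|_\infty .$$

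The propagator is an average of unitary conjugations, so it increases none of these norms.

Functions are quantized with coherent states,

$$Qa=\frac1\beta\int a(z)|z\rangle\langle z|\,dz,\qquad|z\rangle=(\beta/\pi)^{1/4}\sum_me^{-(\beta m-J)^2/2\beta-im\phi}|m\rangle .\tag{4}$$

For a Lipschitz function of $J$ alone, $\|Qa-a(\hat J)\|_\infty=O(\beta^{1/2})$. Appendix A shows that $\|Qa\|\le2\|a\|$ in each of the three norms, and that $\langle Qf,Qa\rangle\to\langle f,a\rangle$ for $f,a\in L^2$. It also derives the following form of Egorov's theorem:

$$\|\mathcal U(\sigma,\tau)Qb-Q(b\circ\Phi_{\sigma,\tau})\|_1\le Ce^{\Lambda(\tau-\sigma)}\big(\delta\|\nabla b\|_1+\delta^2\|\nabla^2b\|_1\big).\tag{5}$$

For $b\in C_c^\infty$ the operator in Eq. (5) is bounded in $\|\cdot\|_\infty$, so it also tends to zero in $\|\cdot\|_2$. By density, at fixed times,

$$\|\mathcal U(\sigma,\tau)Qa-Q(a\circ\Phi_{\sigma,\tau})\|_2\to0\qquad(a\in L^2).\tag{6}$$

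### C. Initial States

We say that a family of operators $Y$ has the *classical limit* $f\in L^2$ if $\|Y\|_2$ is bounded and $\langle Y,Qb\rangle\to\langle f,b\rangle$ for every $b\in L^2$. An example is $Y=Qf$. When $\rho=\beta Y$ is a density operator, it is a mixed state describing the ensemble $f$, and the mean of $B$ is $\langle Y,B\rangle$.

We also consider the pure states

$$|\psi_{\phi_0}\rangle=(\beta/Z)^{1/2}\sum_mg(\beta m)e^{-im\phi_0}|m\rangle.\tag{7}$$

Here $g$ is a fixed real Schwartz function with $\int g^2=1$, and $Z\to1$ is a normalization constant. Gaussian $g$ gives the states of [2]. The corresponding classical ensemble has $\phi=\phi_0$ and density $g^2$ in $J$.

### D. Measure of the QC Differences

Let $x_n$ be a QC difference after $n$ orbits, and let $T=T(\beta)\le\infty$. Define

$$[x]_T=\limsup_{L\to\infty}\ \limsup_{\beta\to0}\ \sup_{0\le t\le T}\ \frac1L\sum_{n=t}^{t+L-1}|x_n|.\tag{8}$$

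If $[x]_T=0$, we say that $x$ *vanishes in the mean up to* $T$. The average of $|x_n|$ then tends to zero over every interval in $[0,T]$ whose length diverges, however slowly. The absolute value is inside the sum, so differences of opposite sign do not cancel.

The quantity $[x]_T$ is subadditive. For bounded $x$ it vanishes if and only if $[\,|x|^2]_T$ does. By Fatou's lemma, vanishing in the mean is preserved when a uniformly bounded family is integrated over a parameter with a finite measure. We use these facts without comment.

## III. RESULTS FOR MIXED STATES

### A. QC Differences From the Continuous Spectrum

Write $a=a_p+a_c$, where $a_p$ lies in the closed span of the classical eigenfunctions and $a_c$ is orthogonal to them. We first show that $a_c$ cannot cause a lasting QC difference at any time.

Let $Y$ have the classical limit $f$. For suitable phases $\epsilon_j$,

$$\frac1L\sum_{j=0}^{L-1}|\langle Y,\mathcal U^{t+j}Qa_c\rangle|=\Big\langle Y,\ \mathcal U^t\,\frac1L\sum_{j=0}^{L-1}\epsilon_j\,\mathcal U^jQa_c\Big\rangle\le\|Y\|_2\Big(\frac1{L^2}\sum_{j,l=0}^{L-1}|\langle\mathcal U^jQa_c,\mathcal U^lQa_c\rangle|\Big)^{1/2}.\tag{9}$$

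The right side does not contain $t$, because $\mathcal U^t$ is a contraction.

At fixed $L$, Eq. (6) shows that the inner products tend to $\langle U^ja_c,U^la_c\rangle$. These are Fourier coefficients of the spectral measure of $a_c$, which has no atoms. By Wiener's theorem, the average of their absolute values tends to zero as $L\to\infty$. The same argument applies to the classical evolution. Therefore

$$[\langle Y,\mathcal U^nQa_c\rangle]_\infty=[\langle f,U^na_c\rangle]_\infty=0.\tag{10}$$

### B. QC Differences From the Point Spectrum

For a classical eigenfunction, define

$$e_n(\chi)=\|\mathcal U^nQ\chi-\lambda^nQ\chi\|_2.$$

Equation (6) gives $e_j\to0$ for each fixed $j$. The identity

$$\mathcal U^{t+j}Q\chi-\lambda^{t+j}Q\chi=\mathcal U^t(\mathcal U^jQ\chi-\lambda^jQ\chi)+\lambda^j(\mathcal U^tQ\chi-\lambda^tQ\chi)$$

gives

$$|e_{t+j}-e_t|\le e_j.\tag{11}$$

Thus these errors add, and are not amplified.

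**Result 1.** *The following statements about $T(\beta)$ are equivalent.*

*(i) Whenever $Y$ has the classical limit $f$, and $a\in L^2$, the difference $\langle Y,\mathcal U^nQa\rangle-\langle f,U^na\rangle$ vanishes in the mean up to $T$.*

*(ii) For every classical eigenfunction, $\sup_{n\le T}e_n(\chi)\to0$.*

Such a $T$ will be called a *Liouville time*.

*Proof.* Assume (ii). The difference in (i) is linear in $a$ and is bounded by $C\|a\|_2$. By Eq. (10) and density, it suffices to take $a=\chi$. By Eq. (11), statement (ii) extends to $n\le T+L$ for fixed $L$. Uniformly in that range,

$$\langle Y,\mathcal U^nQ\chi\rangle=\lambda^n\langle Y,Q\chi\rangle+o(1)=\langle f,U^n\chi\rangle+o(1).$$

This proves (i).

Conversely, apply (i) with $Y=Q\chi$ and $a=\chi$, where $\|\chi\|_2=1$. Given $\epsilon>0$, there is an $L$ with the following property for all small $\beta$: every window $[t,t+L)$ with $t\le T$ contains an $n$ such that $|\langle Q\chi,\mathcal U^nQ\chi\rangle-\lambda^n|<\epsilon$. For this $n$,

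$$e_n^2\le2\|Q\chi\|_2^2-2\operatorname{Re}\bar\lambda^n\langle Q\chi,\mathcal U^nQ\chi\rangle\le2\epsilon+o(1).$$

Equation (11) then gives $e_t\le(2\epsilon)^{1/2}+o(1)$, uniformly in $t\le T$. ∎

### C. Length of the Liouville Regime

For $0<s\le1$, we say that the rotor has *regularity* $s$ if the closed span of its classical eigenfunctions is generated by eigenfunctions $\chi\in L^1\cap L^\infty$ that satisfy

$$\|\chi(\cdot+y)-\chi\|_1\le C_\chi|y|^s\tag{12}$$

for all phase space translations $y$.

**Result 2.** *(a) For every $V$ and every constant $M$, $T=M\ln(1/\delta)$ is a Liouville time.*

*(b) If the rotor has regularity $s$, every $T=o(\delta^{-s})$ is a Liouville time.*

*Proof.* (a) Choose $b\in C_c^\infty$ with $\|\chi-b\|_2\le\epsilon$, and let $N=\lfloor\ln(1/\delta)/2\Lambda\rfloor$. For $n\le N$, Eq. (5) gives

$$\|\mathcal U^nQb-QU^nb\|_2^2\le C_b\,\delta e^{\Lambda n}\le C_b\,\delta^{1/2}.$$

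Since $\chi$ is an exact eigenfunction, $\|U^nb-\lambda^n\chi\|_2\le\epsilon$ for every $n$. Hence

$$e_n\le4\epsilon+C_b'\,\delta^{1/4}\qquad(n\le N).$$

As $\epsilon$ is arbitrary, $\max_{n\le N}e_n\to0$. For small $\delta$, every integer $n\le M\ln(1/\delta)$ is a sum of at most $4\Lambda M+1$ integers not exceeding $N$. This number does not depend on $\beta$, so Eq. (11) gives statement (ii).

(b) Let $\chi$ satisfy Eq. (12), and let $b$ be its convolution with a smooth bump of width $\delta$. The derivatives of the bump have zero integral, so

$$\|\chi-b\|_1\le C\delta^s,\qquad\|\nabla b\|_1\le C\delta^{s-1},\qquad\|\nabla^2b\|_1\le C\delta^{s-2}.$$

Inserting these in Eq. (5) yields

$$\|\mathcal U(\sigma,0)Q\chi-Q(\chi\circ\Phi_{\sigma,0})\|_1\le C\delta^s\qquad(-1\le\sigma\le0).\tag{13}$$

By periodicity, $\mathcal U(-1,0)=\mathcal U$. Summing Eq. (13) over $n$ periods gives

$$\|\mathcal U^nQ\chi-\lambda^nQ\chi\|_1\le Cn\delta^s.\tag{14}$$

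The operator norm of this difference is bounded, so $e_n^2\le Cn\delta^s$. Different eigenspaces are orthogonal, so the eigenfunctions satisfying Eq. (12) are dense in each eigenspace. Thus (ii) holds for all eigenfunctions. ∎

Since $L^2$ is separable, a diagonal argument applied to (a) produces a single Liouville time with $T/\ln(1/\delta)\to\infty$. For $D=0$, *the Liouville regime of every smoothly driven rotor exceeds the Ehrenfest time by an unbounded factor*.

There is a geometric condition for regularity 1. Consider the bounded sets $E$ of finite perimeter that are invariant under some power $F^q$. The indicator $1_E$ is the sum of the eigenfunctions

$$q^{-1}\sum_{j=0}^{q-1}\lambda^{-j}U^j1_E,\qquad\lambda^q=1,$$

and these satisfy Eq. (12) with $s=1$. Such sets are closed under finite unions and differences, and they exhaust the phase space. Hence the rotor has regularity 1 if every eigenfunction is measurable with respect to the σ-algebra that they generate.

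This is what one expects if the phase space consists of KAM circles and of chaotic seas separated by such circles. The whole boundary of a sea need not have finite length, because its islands can be removed finitely many at a time.

The condition holds for Eq. (2) on a circular orbit. There $F$ is the time-one map of a pendulum, whose frequency $\omega(I)$ is analytic and nonconstant on each family of orbits. The $k$th angular harmonic of an eigenfunction is supported where $e^{ik\omega(I)}=\lambda$, which is a null set for $k\ne0$. So every eigenfunction is constant on almost every orbit, and the annuli between orbits generate them all. For an eccentric orbit we have not proved the condition.

### D. Exceptional Times

The average over time cannot be removed from Result 1. For $V=0$ and $D=0$, the eigenfunctions depend only on $J$ and their quantizations are conserved, so $T=\infty$ is a Liouville time. But if $\beta=4\pi/N$ with $N$ an integer, then $\mathcal U^N$ is the identity. For $f=h(J)\cos\phi$, the quantum autocorrelation at $n=N$ tends to $\|f\|_2^2$, while the classical one tends to zero. In quantized cat maps, such revivals can occur even at logarithmic times [17].

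## IV. RESULTS FOR PURE STATES

The state (7) has no classical limit in the sense of Sec. II C, because its ensemble lies on a line. Let it be prepared at a time $\sigma\in[-1,0]$, that is, at an arbitrary point of the orbit. We write $\mathbb E$ for the uniform average over $\sigma$ and $\phi_0$. The QC difference is taken for each pure state separately, before this average.

**Result 3.** *Let $T$ be a Liouville time. The following quantities, evaluated at time $n$, vanish in the mean up to $T$.*

*(a) $\mathbb E\,|\langle Qa\rangle_{qm}-\langle a\rangle_{cl}|$, for every $a\in L^2$.*

*(b) $\mathbb E\int|\tilde P_{qm}(J)-\tilde P_{cl}(J)|\,dJ$, where the angular momentum distributions are convolved with any fixed Lipschitz probability density of compact support.*

*(c) $\mathbb E\,|\langle\hat J\rangle_{qm}-\langle J\rangle_{cl}|$, provided that $g$ has compact support and $T=o(\delta^{-1/2})$.*

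The extra restriction on $T$ in (c) is automatic for the times in Result 2(a). The three parts are proved in turn.

### A. QC Differences in Observables

The quantum and classical means are

$$q_n(\sigma,\phi_0)=\langle\psi_{\phi_0}|\,\mathcal U(\sigma,n)Qa\,|\psi_{\phi_0}\rangle,\qquad c_n(\sigma,\phi_0)=\int a\big(\Phi_{\sigma,n}(\phi_0,J)\big)g(J)^2\,dJ .$$

Let $q_{n,k}(\sigma)$ and $c_{n,k}(\sigma)$ be their Fourier coefficients in $\phi_0$. Appendix B shows that, for all $n\ge1$ and $K\ge1$,

$$\sum_{|k|>K}\int_{-1}^0\big(|q_{n,k}|^2+|c_{n,k}|^2\big)\,d\sigma\le C(K^{-1/3}+\beta)\|a\|_2^2.\tag{15}$$

The bound is uniform in $n$, so only finitely many modes need to be compared.

Let $\Gamma_k$ be the matrix with entries $g(\beta m)g(\beta m')$ for $m-m'=k$, and zeros elsewhere. Equation (7) gives

$$q_{n,k}=\langle Y,\mathcal U^nQa\rangle,\qquad Y=Z^{-1}\mathcal U(\sigma,0)^\dagger\Gamma_k .$$

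The operator $\Gamma_k$ has the classical limit $g^2e^{ik\phi}$ (Appendix A). By Eq. (6), $Y$ has the classical limit $f=(g^2e^{ik\phi})\circ\Phi_{\sigma,0}^{-1}$. Also $\langle f,U^na\rangle=c_{n,k}$.

Result 1 therefore shows that $q_{n,k}-c_{n,k}$ vanishes in the mean, for each $k$ and $\sigma$. By Parseval's identity and Eq. (15),

$$\big[\mathbb E|q_n-c_n|^2\big]_T\le CK^{-1/3}\|a\|_2^2$$

for every $K$. This proves (a).

In [2] the classical ensemble was given an angular width of order $\beta$. That convolves $c_n$ in $\phi_0$ with an approximate identity, which by Eq. (15) does not affect the result.

### B. QC Differences in Distributions

If $w$ is the filter, then $\tilde P_{qm}(J)$ is the mean of $w(J-\hat J)$. Part (a) applies to it for each $J$, and hence to the integral of the difference over any bounded interval. Both densities are normalized, so

$$\int|\tilde P_{qm}-\tilde P_{cl}|\le2\int_{|J|\le J_*}|\tilde P_{qm}-\tilde P_{cl}|+2\int_{|J|>J_*}\tilde P_{cl}.$$

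By KAM confinement, the last term tends to zero as $J_*\to\infty$, uniformly in time. This proves (b).

### C. QC Differences in $\langle J\rangle$

Because $\hat J$ is unbounded, we must control the probability that leaks through the KAM circles. Let $\chi$ be the indicator of the annulus between two invariant circles. Choose them so far out that $\chi\circ\Phi_{\sigma,0}=1$ whenever $J$ is within unit distance of the support of $g$ and $-1\le\sigma\le0$. Choose $J_*$ so that the annulus lies in $|J|\le J_*$.

Then $Q\chi\le Q1_{|J|\le J_*}$. By Eq. (A1), the latter operator is diagonal, with entries at most $1/2$ for $|\beta m|>J_*$. Therefore

$$1_{|\hat J|>J_*}\le2(1-Q\chi).$$

The average of the initial state over $\phi_0$ is $\bar\rho=\beta g(\hat J)^2/Z$, which satisfies $|\operatorname{tr}\bar\rho B|\le C\|B\|_1$. The function $\chi$ obeys Eq. (12) with $s=1$. Equations (13) and (14) thus give, at time $n$,

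$$\mathbb E\langle1_{|\hat J|>J_*}\rangle\le2\,\mathbb E\operatorname{tr}\bar\rho\,Q(1-\chi\circ\Phi_{\sigma,0})+C(n+1)\delta\le C'(n+1)\delta .$$

In the last step the trace is a Gaussian tail, of order $e^{-1/\beta}$.

Equation (3) gives

$$\frac{d\langle H\rangle}{d\tau}=\langle\partial_\tau V\rangle+D\langle\sin^2\hat\phi\rangle,$$

so $\langle\hat J^2\rangle\le C(n+1)$. By the Schwarz inequality, the region $|J|>J_*$ contributes at most $C(n+1)\delta^{1/2}$ to $\mathbb E\langle|\hat J|\rangle$. This tends to zero for $n\le T+L$. Part (c) follows by applying (a) to a function in $C_c^\infty$ that equals $J$ on $|J|\le J_*$. ∎

## V. ENVIRONMENTAL EFFECTS

### A. Absence of a Threshold

The environment enters Results 2 and 3 only through $\delta$. If $D\le\beta^\kappa$ for some $\kappa>0$, then $\ln(1/\delta)$ is comparable to $\ln(1/\beta)$. The quantum rotor then follows the noiseless Liouville equation, in the mean, for any multiple of the Ehrenfest time. Nothing changes as $D$ decreases through $\beta^{4/3}$ and $\beta^2$ to zero.

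This is consistent with [11]. That counterexample concerns one coherent state at one instant, under a drive that depends on $\beta$.

### B. Distributions Without Decoherence or Smoothing

For pure states, the unsmoothed distributions in [2] showed no sign of converging unless decoherence was included. A small fixed uncertainty in the initial orientation is enough to remove this difficulty.

Let $f\in C_c^\infty$ be a probability density with respect to $dz$. Take the initial state $\beta Qf$ at $\tau=0$; its trace tends to 1. Let $P_{qm}(m,\tau)$ be the probability that $\hat J=\beta m$, and let $P_{cl}(m,\tau)$ be the classical probability that $|J-\beta m|<\beta/2$.

**Result 4.** *For the satellite (2) with $D=0$, the quantity*

$$\int_n^{n+1}\sum_m|P_{qm}(m,\tau)-P_{cl}(m,\tau)|\,d\tau$$

*vanishes in the mean up to every Liouville time.*

The proof is given in Appendix C. Thus a closed system with one degree of freedom can approach its classical distribution even when every level $m$ is resolved.

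## VI. CLASSICAL LIMIT FOR HYPERION

For Hyperion, $\beta\approx9\times10^{-58}$, and interplanetary dust gives $D\approx6\times10^{-50}$ [2]. Results 1, 2(a), 3 and 4 apply to Eq. (2) for every $\alpha>0$ and $e<1$. They require no knowledge of the chaotic sea.

Zurek's estimate [1] has the form $\lambda_L^{-1}\ln(1/\beta)$, where $\lambda_L$ is the Lyapunov exponent. Result 2(a) shows that no estimate of this form, whatever its prefactor, can mark a lasting failure of the Liouville regime. By Result 1, such a failure requires a classical eigenfunction to stop being conserved. An example is the leakage of probability between regions that are classically separate.

If Hyperion's phase space has regularity 1, the relevant scale is $\delta^{-1}$. This is about $3\times10^{28}$ orbits without the environment, and $4\times10^{24}$ with it. The scale $\delta^{-1/2}$ of Result 3(c) is about $2\times10^{14}$ and $2\times10^{12}$ orbits, respectively. The age of the solar system is about $8\times10^{10}$ orbits. These figures only indicate scales, since our results are asymptotic and their constants have not been evaluated.

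## VII. CONCLUSION

We have compared the quantum and classical motion of a rotor under an arbitrary smooth periodic torque. The continuous spectrum of the classical evolution produces no lasting QC difference at any time. The point spectrum produces errors that only add. Together these facts give a necessary and sufficient condition for the Liouville regime to persist, and show that it persists beyond every multiple of the Ehrenfest time. The conclusion holds for mixed states, and for most of the pure states considered in [2].

Three limitations remain.

1. The results concern most times, and for pure states most preparations, whereas the bound of [9] holds at each time.
2. We obtain no rate of convergence, so the numerical exponents of [2] are neither derived nor tested.
3. For an eccentric orbit, the power-law time of Result 2(b) depends on an unproved classical hypothesis.

Within these limits, decoherence is not needed to carry the classical behavior of the model past the Ehrenfest time.

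## APPENDIX A: QUANTIZATION AND SHORT TIMES

We label matrix elements by $k=m-m'$ and $p=\beta(m+m')/2$. At fixed $k$, the variable $p$ runs over a lattice of spacing $\beta$. If $a=\sum_ka_k(J)e^{ik\phi}$, Eq. (4) gives

$$(Qa)_{mm'}=e^{-\beta k^2/4}(G*a_k)(p),\qquad G(J)=(\pi\beta)^{-1/2}e^{-J^2/\beta}.\tag{A1}$$

On any such lattice, $\beta\sum_pG(p-J)$ differs from 1 by at most $(\beta/\pi)^{1/2}$. This controls $\langle z|z\rangle$, and hence $\|Qa\|_1$ and the trace of $\beta Qf$. Together with Jensen's inequality in Eq. (A1), it also bounds $\|Qa\|_2$. The bound on $\|Qa\|_\infty$ follows from positivity and $Q1=1$.

Suppose that $f$ and $a$ have finitely many Fourier coefficients, all in $C_c^\infty$. Then $\langle Qf,Qa\rangle$ and $\langle\Gamma_k,Qa\rangle$ are Riemann sums up to $o(1)$, and they converge to $\langle f,a\rangle$ and $\langle g^2e^{ik\phi},a\rangle$. If $\Pi|m\rangle=(-1)^m|m\rangle$, then $\langle\Pi Qf,Qa\rangle$ is an alternating Riemann sum and tends to zero. All three limits extend to $L^2$ by density.

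To prove Eq. (5), we compare $\mathcal L_\tau Qb$ with $Q\ell_\tau b$, where $\ell_\tau=J\partial_\phi-(\partial_\phi V)\partial_J$.

The kinetic term of Eq. (3) multiplies a matrix element by $ikp$. Since $JG(J)=-\frac\beta2G'(J)$, Eq. (A1) gives

$$\frac i\beta\big[\tfrac12\hat J^2,Qb\big]=Q(J\partial_\phi b)-\frac\beta2Q(\partial_\phi\partial_Jb).\tag{A2}$$

For the other terms, define

$$\Delta_jb(J)=\frac{b(J+\beta j/2)-b(J-\beta j/2)}\beta,\qquad Q_jb=\frac1\beta\int b\,e^{ij\phi}\,\big|\phi,J+\tfrac{\beta j}2\big\rangle\big\langle\phi,J-\tfrac{\beta j}2\big|\,dz .$$

We have $e^{il\hat\phi}|\phi,J\rangle=e^{il\phi}|\phi,J+\beta l\rangle$. A shift of the integration variable therefore gives

$$[e^{il\hat\phi},Q_jb]=-\beta\,Q_{j+l}\Delta_lb.\tag{A3}$$

The function $\Delta_jb$ is $j$ times an average of translates of $\partial_Jb$. Hence

$$\|\Delta_jb\|_1\le|j|\,\|\partial_Jb\|_1,\qquad\|\Delta_jb-j\partial_Jb\|_1\le\beta j^2\|\partial_J^2b\|_1 .$$

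Also, the vector $\partial_J|z\rangle$ has norm at most $C\beta^{-1/2}$, so

$$\|Q_jc\|_1\le2\|c\|_1,\qquad\|Q_jc-Q(e^{ij\phi}c)\|_1\le C|j|\beta^{1/2}\|c\|_1 .$$

By Eq. (A3), the potential term is $-i\sum_jV_jQ_j\Delta_jb$. It differs from $-Q(\partial_\phi V\,\partial_Jb)$ in trace norm by at most

$$C\sum_jj^2|V_j|\big(\beta^{1/2}\|\partial_Jb\|_1+\beta\|\partial_J^2b\|_1\big).$$

The environmental term is $-\frac D4\sum_{j,l=\pm1}Q_{j+l}\Delta_j\Delta_lb$, whose trace norm is at most $CD\|\partial_J^2b\|_1$. Together with Eq. (A2), these estimates give

$$\|\mathcal L_\tau Qb-Q\ell_\tau b\|_1\le C\big(\delta\|\nabla b\|_1+\delta^2\|\nabla^2b\|_1\big).$$

Finally, for $b\in C_c^\infty$, Duhamel's formula reads

$$\mathcal U(\sigma,\tau)Qb-Q(b\circ\Phi_{\sigma,\tau})=\int_\sigma^\tau\mathcal U(\sigma,t)\,(\mathcal L_tQ-Q\ell_t)(b\circ\Phi_{t,\tau})\,dt .$$

The propagator is a contraction, and the flow preserves area and has derivatives bounded as in Sec. II A. This proves Eq. (5). It extends by density to all $b$ with two derivatives in $L^1$.

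## APPENDIX B: AVERAGING OVER THE ANGULAR MOMENTUM

We prove Eq. (15) by the method of [14, 15], adapted to the lattice and to the environmental term.

Let $b_k(p,\sigma)$ be the matrix elements of $\mathcal U(\sigma,n)Qa$, for $-2\le\sigma\le1$. With the lattice norm $|u|^2=\beta\sum_p|u(p)|^2$, we have $\sum_k|b_k|^2\le4\|a\|_2^2$. Also

$$q_{n,k}=Z^{-1}\beta\sum_p\gamma_k(p)\,b_k(p,\sigma),\qquad\gamma_k(p)=g(p+\beta k/2)\,g(p-\beta k/2).$$

The functions $\gamma_k$, $\gamma_k'$ and $\gamma_k''$ are bounded uniformly in $k$ and $\beta$.

Let $\vartheta(\sigma)$ be a smooth cutoff that is supported in $[-2,1]$ and equals 1 on $[-1,0]$. Put $r_k=\vartheta b_k$. The equation $-\partial_\sigma B=\mathcal L_\sigma B$ becomes

$$(\partial_\sigma+ikp)\,r_k=S_k,\qquad S_k=\vartheta'b_k+i\sum_j\Delta_j(V_jr_{k-j})+\frac D4\sum_{j,l=\pm1}\Delta_j\Delta_lr_{k-j-l}.$$

For $k\ne0$, add $\mu r_k$ to both sides, with $\mu=|k|^{2/3}$, and take the Fourier transform in $\sigma$. This gives

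$$\beta\sum_p\gamma_k\hat r_k=\beta\sum_ph\,(\mu\hat r_k+\hat S_k),\qquad h(p)=\frac{\gamma_k(p)}{\mu+i(\omega+kp)}.\tag{B1}$$

Each derivative of $h$ costs at most a factor $C(1+|k|/\mu)\le C'|k|^{1/3}$. Hence $h$, $\mu h$, $h'$ and $h''$ are all bounded pointwise by $C\mu/|\mu+i(\omega+kp)|$. On every lattice of spacing $\beta$, and for every $\omega$,

$$\beta\sum_p\frac{\mu^2}{\mu^2+(\omega+kp)^2}\le\beta+\frac{\pi\mu}{|k|}=\beta+\pi|k|^{-1/3}.\tag{B2}$$

Summation by parts in Eq. (B1) moves each $\Delta_j$ onto $h$. The functions $\Delta_jh/j$ and $\Delta_j\Delta_lh/(jl)$ are averages of translates of $h'$ and $h''$, so Eq. (B2) bounds their lattice norms too. The Schwarz inequality in $p$ and Plancherel's theorem in $\omega$ now give

$$\Big(\int_{-1}^0|q_{n,k}|^2d\sigma\Big)^{1/2}\le(\beta+|k|^{-1/3})^{1/2}\sum_jd_j\Big(\int_{-2}^1|b_{k-j}|^2d\sigma\Big)^{1/2},$$

where $d_j=C\big(|j|\sup_\tau|V_j|+1_{|j|\le2}\big)$ is summable. Squaring, summing over $|k|>K$, and using Young's inequality proves the quantum part of Eq. (15).

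For the classical part, let $b_k(J,\sigma)$ be the Fourier coefficients of $a\circ\Phi_{\sigma,n}$. They satisfy the same equation, with $D=0$ and with $j\partial_J$ in place of $\Delta_j$. The argument then applies with $\gamma_k=g^2$ and with integrals in place of lattice sums.

## APPENDIX C: AVERAGING OVER THE ORIENTATION

Here we prove Result 4. Let $f_\tau$ be the classical density at time $\tau$, and put $u(J,\tau)=\int f_\tau\,d\phi/2\pi$. By KAM confinement, there is a function $\zeta\in C_c^\infty(\mathbb R)$, with $0\le\zeta\le1$, that equals 1 on the support of $u$ at all times. Put

$$R(\tau)=\mathcal U(0,\tau)^\dagger Qf,\qquad X=\zeta(\hat J)R\,\zeta(\hat J),$$

$$w(y,\tau)=\beta\sum_mX_{mm}e^{imy},\qquad w_{cl}(\eta,\tau)=\int u\,e^{i\eta J}dJ .$$

Both $w$ and $w_{cl}$ are bounded. We compare them first at low frequencies and then at high frequencies.

**Low frequencies.** Let $a=\zeta^2e^{i\eta J}$ and $\tau=n+t$, with $0\le t\le1$. Then

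$$w(\beta\eta,\tau)=\langle Qf,\ \mathcal U^n\,\mathcal U(0,t)a(\hat J)\rangle .$$

By Eq. (6), $\mathcal U(0,t)a(\hat J)$ may be replaced by $Q(a\circ\Phi_{0,t})$. Result 1 then shows that $w(\beta\eta,\tau)-w_{cl}(\eta,\tau)$ vanishes in the mean, for each $\eta$ and $t$.

The operator $\Pi$ of Appendix A commutes with the Hamiltonian (2). So $w(\pi+\beta\eta,\tau)$ is the same expression with $\Pi Qf$ in place of $Qf$. Since $\Pi Qf$ has the classical limit zero, $w(\pi+\beta\eta,\tau)$ also vanishes in the mean.

**High frequencies.** We have

$$\partial_\tau X=-\frac i\beta[H,X]+\frac i\beta\big([V,\zeta]R\zeta+\zeta R[V,\zeta]\big).$$

The last term is bounded in $\|\cdot\|_2$, because $\|[V,\zeta(\hat J)]\|_\infty\le C\beta$. Introduce the kernel

$$v(x,y,\tau)=\sum_{m,m'}X_{mm'}\,e^{im(x+y/2)-im'(x-y/2)},$$

for which $w=\beta\int v\,dx/2\pi$. The kinetic term multiplies $X_{mm'}$ by $-ikp$, and $p$ is bounded on the support of $X$. It is therefore the $x$-derivative of a kernel of bounded norm. Using Eq. (2) for the potential term, we obtain

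$$\partial_\tau v+i\xi A\sin(2x-2\theta)\,v=s_0+\partial_xs_1,\qquad\xi=\frac{2\sin y}\beta,\tag{C1}$$

$$\beta\iint\big(|v|^2+|s_0|^2+|s_1|^2\big)\,dx\,dy\le C.\tag{C2}$$

Fix $y$ with $|\xi|\ge1$. The translation $x\to x+\theta(\tau)$ adds a bounded multiple of $v$ to $s_1$. The new time variable $\int A\,d\tau$ removes the factor $A$, which is bounded above and below. Multiply by a time cutoff that equals 1 on $[n,n+1]$ and is supported in $[n-1,n+2]$. Then proceed as in Eq. (B1), with

$$h(x)=\frac1{\mu+i(\omega+\xi\sin2x)},\qquad\mu=|\xi|^{1/2}.$$

Here $|h|$ and $|\partial_xh|$ are at most $2\mu|h|$. The set on which $\sin2x$ is within $\epsilon$ of a given value has measure at most $C\epsilon^{1/2}$. Summing over dyadic values of $\epsilon$ gives

$$\int\mu^2|h|^2dx\le C(\mu/|\xi|)^{1/2}=C|\xi|^{-1/4}.$$

After one integration by parts in $x$,

$$\int_n^{n+1}\Big|\int v\,dx\Big|^2d\tau\le C|\xi|^{-1/4}\int_{n-1}^{n+2}\!\int\big(|v|^2+|s_0|^2+|s_1|^2\big)\,dx\,d\tau.\tag{C3}$$

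Fix $K\ge1$. Let $\Omega$ be the set of $|\eta|\le\pi/\beta$ at distance more than $K$ from $0$ and from $\pm\pi/\beta$. For small $\beta$, we have $|\xi|\ge K$ when $y=\beta\eta$ and $\eta\in\Omega$. Equations (C2) and (C3) then give

$$\int_n^{n+1}\!\int_\Omega|w(\beta\eta,\tau)|^2\,d\eta\,d\tau\le CK^{-1/4}.\tag{C4}$$

The classical function $\int f_\tau(x,J)e^{i\eta J}dJ$ satisfies Eq. (C1) with $\xi=2\eta$, $s_0=0$ and $s_1=-\int Jf_\tau e^{i\eta J}dJ$. By Eq. (C3) and Plancherel's theorem, the bound (C4) also holds for $w_{cl}$ on $|\eta|>K$.

**Comparison.** Let $\tilde u(J,\tau)$ be the step function equal to $X_{mm}$ on $|J-\beta m|<\beta/2$. Its Fourier transform is $w(\beta\eta,\tau)\operatorname{sinc}(\beta\eta/2)$, where $\operatorname{sinc}x=(\sin x)/x$. The function $w$ has period $2\pi$, and $\sum_l\operatorname{sinc}^2(x+\pi l)=1$. So the squared norm of this transform on $|\eta|>K$ equals

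$$\int_{K<|\eta|\le\pi/\beta}|w(\beta\eta,\tau)|^2d\eta+o(1),$$

uniformly in time. The low and high frequency estimates together give

$$\Big[\int_n^{n+1}\|\tilde u-u\|_{L^2(dJ)}^2\,d\tau\Big]_T\le CK^{-1/4}.$$

Since $K$ is arbitrary, the left side is zero. Both functions are supported in a fixed interval, so their $L^1$ distance also vanishes in the mean. Finally,

$$\sum_m|P_{qm}-P_{cl}|\le\|\tilde u-u\|_{L^1(dJ)}+\big(\beta\operatorname{tr}Qf-w(0,\tau)\big).$$

The last term vanishes in the mean by the low frequency estimate at $\eta=0$. ∎
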